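# Orbital Entropies as Size-Extensive and Optimal Bounds on the Missing Correlation Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-orbital entropies are widely used to decide which orbitals may be left out of an active space. We prove that the resulting energy error is at most the sum of the discarded entropies times a fixed multiple of the coupling strength per orbital. The bound holds in every orbital basis and requires no spectral gap. It replaces the spectral width of the Hamiltonian, which enters the best previous bound, by a local energy scale. Exactly solvable two-body models show that it is optimal up to a numerical factor for every entropy profile. No such bound holds for the sum of the discarded occupation numbers. We also bound the total correlation energy and treat entropies taken from unconverged wave functions.

---

The correlation energy is the amount by which the exact ground-state energy lies below that of the best single determinant [1]. It is customary to distinguish static and nondynamic contributions, which stem from a few nearly degenerate configurations, from a dynamic contribution spread over many configurations of small weight. A complete active space (CAS) calculation correlates a chosen set of orbitals exactly and keeps all others filled or empty. Its error relative to full configuration interaction (FCI),

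$$\Delta E=E_{\rm CAS}-E_0 ,$$

is the correlation energy that remains to be recovered by other means.

Many diagnostics have been designed to guide the choice of method and active space. They include the weight of the leading determinant, the $T_1$ diagnostic [2], and indices built from natural occupation numbers [3,4]. Quantum information theory has supplied the mutual information of orbital pairs [5] and the single-orbital entropy [6],

$$s(1)_i=-\sum_\alpha\omega_{\alpha,i}\ln\omega_{\alpha,i},\tag{1}$$

where $\omega_{\alpha,i}$ are the four eigenvalues of the reduced density matrix of spatial orbital $i$. We write $I_{\rm tot}$ for the sum of $s(1)_i$ over all orbitals and $I_{\rm out}$ for the sum over those outside the active space.

Boguslawski, Tecmer, Legeza and Reiher [7] evaluated these measures for iron nitrosyl complexes with the density matrix renormalization group (DMRG). They associated $s(1)_i>0.5$ with nondynamic, intermediate values with static, and $s(1)_i<0.1$ with dynamic correlation. They also argued that any orbital basis and inexpensive DMRG sweeps suffice for the analysis. Their empirical classification became the basis of automated active-space selection [8].

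Less is known about how much energy these entropies represent. Collins conjectured that the correlation energy is proportional to the entropy of the natural occupations [9], an idea that underlies recent entropic functionals [10,11]. Rigorous work has bounded the distance from the Hartree–Fock state by the correlation energy divided by the gap [12]. It has also bounded mean-field errors through fractional powers of correlation measures or through a large coordination number [13,14].

The closest result is due to Ding, Knecht and Schilling [15], who proved $\Delta E\le k(H)\,I_{\rm out}$. Their argument multiplies the weight of the FCI state outside the CAS by the spectral width $E_{\max}-E_0$, so $k(H)$ is proportional to that width. For $n$ noninteracting copies of a molecule, this bound grows as $n^2$ while the error grows at most as $n$. The difficulty lies in the use of overlaps, since the CAS weight decays exponentially with $n$. Here we remove the extra factor of system size and show that the resulting dependence on the entropies cannot be improved.

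Consider a two-body Hamiltonian in a finite orthonormal basis of spin orbitals,

$$H={\rm const}+\sum_{xy}t_{xy}\,c_x^\dagger c_y+\frac14\sum_{wxyz}v_{wxyz}\,c_w^\dagger c_x^\dagger c_zc_y ,\tag{2}$$

with antisymmetrized integrals $v_{wxyz}$. We assume that $H$ conserves $N_\uparrow$ and $N_\downarrow$. Both $E_0$ and $E_{\rm CAS}$ are lowest energies at the same fixed values of these numbers, and the CAS is assumed to contain states with these values. The *coupling strength per orbital* is

$$g=\tau+u,\qquad \tau=\max_w\sum_y|t_{wy}|,\qquad u=\max_w\frac12\sum_{xyz}|v_{wxyz}| .\tag{3}$$

The basis in eq 2, which we call the reference basis, may be chosen to make $g$ small, for instance by localization. A Hubbard model with coordination number $z$ has $g=z|t|+|U|$ at any lattice size. Any number of noninteracting copies of a molecule has the same $g$ as one copy.

The active space may be defined in any other orthonormal basis of orbitals of definite spin, with annihilators $a_j$. These orbitals may be completely delocalized. Let $X$ be the set of the $M$ frozen spin orbitals. Put $b_j=a_j$ for a virtual orbital and $b_j=a_j^\dagger$ for a core orbital. Then $p_j=\langle b_j^\dagger b_j\rangle$ is the probability that orbital $j$ deviates from its frozen occupation. We define

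$$J=\sum_{j\in X}\varphi(p_j),\qquad\varphi(p)=p\,(6-\ln p),\qquad\eta(p)=-p\ln p-(1-p)\ln(1-p).\tag{4}$$

**Theorem 1.** *For any FCI ground state and any active space,*

$$\Delta E\le 8gJ .\tag{5}$$

*If every frozen spin orbital is given its more probable occupation ($p_j\le\frac12$), then $\Delta E\le40g\sum_{j\in X}\eta(p_j)$. If in addition $X$ consists of whole spatial orbitals, then*

$$\Delta E\le 80\,g\,I_{\rm out}.\tag{6}$$

*The factor 80 can be replaced by 35 if all frozen orbitals have $s(1)_i<0.1$.*

All proofs are given under Mathematical Details. Theorem 1 gives the classification of ref 7 an energetic meaning: freezing the whole dynamic block costs at most $35g$ times its total entropy. The active orbitals may be arbitrarily strongly correlated, and the overlap of the CAS and FCI states may be arbitrarily small. The same constant applies to canonical, natural and localized orbitals. Hence the error of the orbital-optimized CAS is bounded by the minimum of eq 5 over all orbital rotations. One may also take for $H$ the Hamiltonian of a large DMRG window, in which case $E_0$ is the exact energy of that window.

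Freezing all orbitals gives a bound on the full correlation energy.

**Corollary.** *Let $E_{\rm HF}$ be the lowest energy of a single determinant. In any orbital basis, with ground-state spin-orbital occupations $n_j$,*

$$E_{\rm HF}-E_0\le80\,g\sum_j\eta(n_j)\le160\,g\,I_{\rm tot}.\tag{7}$$

For natural spin orbitals the sum in eq 7 is the nonfreeness of the ground state [11,16]. Thus a particle–hole symmetric form of Collins's relation holds as an inequality, with a coefficient fixed by $g$ alone.

Next, we ask whether the entropy is the right quantity. For a weakly occupied orbital, low-order perturbation theory suggests an error proportional to $p_j$, which is much smaller than $\eta(p_j)\simeq p_j\ln(1/p_j)$. Nevertheless, the logarithm is necessary.

**Theorem 2.** *For any $p_1,\dots,p_M\in(0,\frac12]$ there is a Hamiltonian of the form of eq 2 with $g\le47$ and the following properties. Its ground state is nondegenerate and has $M$ natural orbitals with occupations $p_j$ and entropies $s(1)_j=\eta(p_j)$. Keeping these orbitals empty costs*

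$$\Delta E\ge I_{\rm out}/24 .\tag{8}$$

After rescaling $H$, Theorems 1 and 2 place the worst-case error at given $p_j\le\frac12$ and coupling strength at most $g$ between $g\sum_j\eta(p_j)/1128$ and $40g\sum_j\eta(p_j)$. In particular, any nonnegative function $G$ for which $\Delta E\le g\sum_jG(p_j)$ always holds must satisfy $G\ge\eta/1128$ on $(0,\frac12]$. This excludes every multiple of $p$ and of the nonidempotency $p(1-p)$. The index $\sqrt{p(1-p)}$ of ref 3 does give a valid bound, but it exceeds $\eta(p)$ by an unbounded factor as $p\to0$. Up to a constant, the entropy is therefore the smallest additive function of the occupations that controls the active-space error.

In practice the entropies come from unconverged DMRG sweeps. To cover this case, write $c_x=\sum_jU_{xj}a_j$ and define

$$\kappa=\max_x\sum_{j,y}|U_{xj}||U_{yj}|\ge1 .$$

This number equals 1 when the two bases coincide, and it stays bounded when one basis is exponentially localized in the other.

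**Theorem 3.** *Let $J$ be evaluated in any state with the given $N_\uparrow,N_\downarrow$ and with energy at most $E_0+\delta$, where $\delta>0$. Then*

$$\Delta E\le17\,gJ+20\,\kappa\,\delta\left[5+\ln\max\left(1,\frac{gM}{\delta}\right)\right].\tag{9}$$

The logarithm depends only on the energy error per frozen orbital, so eq 9 is also size-extensive at fixed $g$ and $\kappa$. The second term accounts for the artifacts of small active spaces. A wave function confined to the CAS has $J=0$ however poor that CAS is, and its error then appears entirely in $\delta$.

In summary, the discarded single-orbital entropies bound the missing correlation energy linearly, with a local energy scale as coefficient, and this dependence is optimal. The results have the following limits.

- The numerical factors are worst-case values and have not been optimized. We do not claim that they certify chemical accuracy or improve on ref 15 for every small molecule.
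- The scale $g$ is independent of size when the interactions are summable. With unscreened Coulomb forces it contains a sum of $1/r$ terms, which grows logarithmically for a chain and as the $2/3$ power of the size for a compact cluster. This is still slower than the extensive growth of the spectral width. The scale $g$ also grows with the atomic basis set.
- We fix the spin projection but not the total spin.
- Large entropies do not imply a large error. In the half-filled Hubbard dimer with $U\gg|t|$, all site occupations per spin equal $\frac12$, yet a broken-symmetry determinant lies within $4t^2/U$ of $E_0$.

## Mathematical Details

Let $\Psi$ be a normalized ground state, $N_X=\sum_{j\in X}b_j^\dagger b_j$ and $P=\sum_{j\in X}p_j$. We assume $g>0$, since otherwise $H$ is constant. We repeatedly use the Schur test: a matrix whose absolute row and column sums are at most $C$ has operator norm at most $C$. By antisymmetry and hermiticity, the sum of $|v_{wxyz}|$ over any three indices is at most $2u$.

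The proof of Theorem 1 has four steps. Step 1 bounds the energy needed to remove excitations one at a time. Steps 2 and 3 show that this controls the energy needed to remove all of them at once. Step 4 restores the electron numbers.

**Step 1. Removing one excitation.** We show that

$$K:=\sum_{j\in X}\langle b_j\Psi|H-E_0|b_j\Psi\rangle\le2g\sum_{j\in X}p_j\ln\frac8{p_j}.\tag{10}$$

The summands are diagonal elements of extended Koopmans matrices [17]. The main ingredient is that every orbital $a=\sum_x\phi_xc_x$ with $\sum_x|\phi_x|^2=1$ satisfies, on Fock space,

$$\|e^{\beta H}a\,e^{-\beta H}\|\le(1-2g|\beta|)^{-3/2}\qquad(\beta\ \text{real},\ 2g|\beta|<1).\tag{11}$$

Estimates of this kind, and their use to control the energy of a locally perturbed eigenstate, are known for local operators in spin systems [18]. We need a version that is uniform over delocalized orbitals.

The following argument uses only $|\beta|$, so let $\beta\ge0$. Expand $A_x=e^{\beta H}c_xe^{-\beta H}$ in nested commutators. Evaluate these with the product rule, the identity

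$$[c_w,H]=\sum_yt_{wy}c_y+\frac12\sum_{xyz}v_{wxyz}c_x^\dagger c_zc_y$$

and its adjoint, without reordering any operators. This writes $A_x$ as a linear combination of words of odd length in the letters $c_z,c_z^\dagger$.

Replace every coefficient by its modulus, and both $c_z$ and $c_z^\dagger$ by a commuting variable $\zeta_z$. The result is

$$Y_x(\beta,\zeta)=\sum_{n\ge0}\frac{\beta^n}{n!}\mathcal D^n\zeta_x,\qquad\mathcal D=\sum_wV_w(\zeta)\frac{\partial}{\partial\zeta_w},$$

$$V_w(\zeta)=\sum_y|t_{wy}|\zeta_y+\frac12\sum_{xyz}|v_{wxyz}|\zeta_x\zeta_y\zeta_z .$$

By induction, $\mathcal D^n\zeta_x$ has degree at most $2n+1$ and coefficient sum at most $(2n-1)!!\,g^n$. Hence the series converges near $\zeta=\mathbf 1=(1,\dots,1)$, and $Y_x(\beta,\mathbf 1)\le(1-2g\beta)^{-1/2}$. It is the Lie series solution of $\partial_\beta Y=V(Y)$ with $Y(0,\zeta)=\zeta$.

The Jacobian $W_{xz}=\partial Y_x/\partial\zeta_z$ at $\zeta=\mathbf 1$ therefore obeys $\partial_\beta W=V'(Y)W$, and it is the identity at $\beta=0$. The row and column sums of $V'(Y)$ are at most

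$$\tau+\frac{3u}{1-2g\beta}\le\frac{3g}{1-2g\beta}.$$

The Schur test and Grönwall's inequality give $\|W\|\le(1-2g\beta)^{-3/2}$.

By construction, $W_{xz}$ is the sum of the absolute coefficients of the words in $A_x$, each multiplied by the number of its letters with index $z$. The anticommutator of two odd words is a sum of terms of norm at most 1, with at most one term for each pair of equally indexed letters, one from each word. Thus $\|\{A_x^\dagger,A_y\}\|\le\sum_zW_{xz}W_{yz}$. For $A=\sum_x\phi_xA_x$ we obtain

$$\|A\|^2\le\|\{A^\dagger,A\}\|\le\sum_z\Big(\sum_x|\phi_x|W_{xz}\Big)^2\le\|W\|^2 .$$

This proves eq 11. Taking adjoints gives the same bound for $a^\dagger$.

Now set $\beta=1/(4g)$. If $p_j>0$, let $\chi=b_j\Psi/\sqrt{p_j}$. Jensen's inequality and $H\Psi=E_0\Psi$ give

$$e^{2\beta\langle\chi|H-E_0|\chi\rangle}\le\langle\chi|e^{2\beta(H-E_0)}|\chi\rangle=\frac{\|e^{\beta H}b_je^{-\beta H}\Psi\|^2}{p_j}\le\frac8{p_j}.$$

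Taking logarithms, multiplying by $2gp_j$ and summing proves eq 10.

**Step 2. Removing all excitations.** Normal order $H$ with respect to the $b_j$, and write $H=\sum_{m+n\le4}H_{mn}$. Here $H_{mn}$ collects the terms with $m$ factors $b^\dagger$ and $n$ factors $b$. Let $h_{mn}={\rm Re}\langle\Psi|H_{mn}|\Psi\rangle$, so that $\sum_{mn}h_{mn}=E_0$. The operator $H_{00}$ is the CAS Hamiltonian.

The map $O\mapsto b_j^\dagger Ob_j-\frac12\{b_j^\dagger b_j,O\}$ multiplies an even normal-ordered monomial by $0$, $-\frac12$ or $-1$ according as it contains neither, one or both of $b_j,b_j^\dagger$. Summing over $j$ and using $H\Psi=E_0\Psi$ gives

$$K=-\frac12\sum_{mn}(m+n)\,h_{mn}.\tag{12}$$

The states $e^{\pm i\theta N_X}\Psi$ have the same electron numbers as $\Psi$. By the variational principle, their mean excess energy is nonnegative:

$$\Lambda(\theta)=-\sum_{mn}h_{mn}\,[1-\cos((m-n)\theta)]\ge0 .$$

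It follows that $\Lambda(\theta)\le2\Lambda(\theta)/(1-\cos\theta)$. By Fejér's formula, the average of $(1-\cos l\theta)/(1-\cos\theta)$ over a period is $|l|$. Averaging the inequality therefore gives

$$-\sum_{m\ne n}h_{mn}\le-2\sum_{mn}|m-n|\,h_{mn}.$$

We insert $|m-n|=m+n-2\min(m,n)$ and eq 12, and use $h_{00}-E_0=-\sum_{m\ne n}h_{mn}-\sum_{m\ge1}h_{mm}$. The result is

$$h_{00}-E_0\le4K+R,\qquad R=\sum_{m,n\ge1}\big[4\min(m,n)-\delta_{mn}\big]h_{mn}.\tag{13}$$

The terms $h_{m0}$ and $h_{0n}$, for which Cauchy–Schwarz would give only bounds of order $\sqrt{p_j}$, do not occur in $R$.

**Step 3. The remainder.** We show that

$$|R|\le(3\tau+27u)P.\tag{14}$$

Split $c_x=\alpha_x+d_x+e_x^\dagger$ into its active, virtual and core parts, so that $d_x$ and $e_x$ are combinations of the $b_j$. The squared norms of the three parts sum to 1. The numbers $\pi_x=\|d_x\Psi\|^2+\|e_x\Psi\|^2$ sum to $P$. Wick's theorem for the frozen orbitals gives

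$$H={\rm const}+\sum_{xy}F_{xy}:\!c_x^\dagger c_y\!:+\frac14\sum_{wxyz}v_{wxyz}:\!c_w^\dagger c_x^\dagger c_zc_y\!:\ ,\qquad F_{wy}=t_{wy}+\sum_{xz}v_{wxyz}\gamma_{xz},\tag{15}$$

where $\gamma_{xz}=\langle c_x^\dagger c_z\rangle$ in the core determinant. Since $|\gamma_{xz}|\le1$, we have $\|F\|\le\tau+2u$.

The quadratic part of eq 15 enters $R$ only through $\sum F_{xy}(d_x^\dagger d_y-e_y^\dagger e_x)$, with weight 3. Its contribution is at most $3(\tau+2u)P$ in modulus.

For a quartic word $B_1B_2B_3B_4$, split each letter as $B_r^0+B_r^++B_r^-$ into its active, $b^\dagger$ and $b$ parts. Distribute the weight of each term of type $(m,n)$ equally over the $mn$ choices of one factor $B_r^+$ and one factor $B_s^-$. Inside the normal product, these two factors can be moved to the far left and far right at the cost of a sign. The resulting weight $[4\min(m,n)-\delta_{mn}]/(mn)$ depends on the types $(0,+,-)$ of the other two factors through the matrix

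$$\begin{pmatrix}3&2&2\\2&4/3&7/4\\2&7/4&4/3\end{pmatrix},$$

whose norm is at most 7. The norms of the three parts of each letter form a unit vector. The word therefore contributes at most

$$7\sum_{r\ne s}\|(B_r^+)^\dagger\Psi\|\,\|B_s^-\Psi\|\le\frac{21}2(\pi_w+\pi_x+\pi_y+\pi_z).$$

Multiplying by $|v_{wxyz}|/4$ and summing gives at most $21uP$. This proves eq 14.

**Step 4. Restoring the electron numbers.** Let $\mathcal E(n_\uparrow,n_\downarrow)$ be the lowest eigenvalue of $H_{00}$ with the indicated numbers of active electrons. We claim that changing either number by one changes $\mathcal E$ by at most $\tau+\frac72u$.

The operator $H_{00}$ is eq 15 with $c$ replaced by $\alpha$. Let $\Phi$ be a normalized eigenvector belonging to $\mathcal E$, with $n_\sigma\ge1$. Summing over the active orbitals $j$ of spin $\sigma$ gives $\sum_j\|a_j\Phi\|^2=n_\sigma$ and

$$\sum_j\langle a_j\Phi|H_{00}-\mathcal E|a_j\Phi\rangle=-\sum_{w\ {\rm of\ spin}\ \sigma}\Big\langle\sum_yF_{wy}\alpha_w^\dagger\alpha_y+\frac12\sum_{xyz}v_{wxyz}\alpha_w^\dagger\alpha_x^\dagger\alpha_z\alpha_y\Big\rangle_\Phi .$$

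Since $F$ is diagonal in spin, the one-body term is at most $\|F\|n_\sigma$ in modulus.

For the two-body term, put $\rho_x=\|\alpha_x\Phi\|^2$ if $x$ has spin $\sigma$ and $\rho_x=0$ otherwise, so that $\sum_x\rho_x=n_\sigma$. By spin conservation, $y$ or $z$ has spin $\sigma$ in every nonzero term. Each quartic expectation value is thus at most $\frac12(\rho_w+\rho_y+\rho_z)$ in modulus, and the two-body term is at most $\frac32un_\sigma$. Hence removing an electron raises $\mathcal E$ by at most $\tau+\frac72u$.

For the addition of an electron, reorder $H_{00}$ with all annihilators on the left. In terms of active holes it has the same form as before, with two-body coefficients of the same moduli. Its one-body matrix is $-F^T$, where $\gamma$ now belongs to the determinant with all core and active orbitals filled. Again $|\gamma_{xz}|\le1$, so the same estimate applies. The two estimates together prove the claim.

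The operator $H_{00}$ commutes with all frozen occupation numbers. Decompose $\Psi$ according to these occupations. In a component with $N_X=l$, the active electron numbers differ from those of the CAS by at most $l$ unit steps. Averaging over the components gives

$$h_{00}\ge E_{\rm CAS}-\left(\tau+\tfrac72u\right)P.\tag{16}$$

**Proof of Theorem 1.** Equations 10, 13, 14 and 16 give

$$\Delta E\le8g\sum_{j\in X}p_j\ln\frac8{p_j}+\left(4\tau+\tfrac{61}2u\right)P\le8gJ,$$

because $8\ln8+\frac{61}2<48$.

For $p\le\frac12$, concavity gives $-(1-p)\ln(1-p)\ge p\ln2$. Hence

$$\frac{\varphi(p)}{\eta(p)}\le\frac{6-\ln p}{\ln2-\ln p}<5.\tag{17}$$

At fixed $N_\uparrow,N_\downarrow$, the one-orbital density matrix is diagonal in the occupation basis. A marginal Shannon entropy cannot exceed the joint one, so $\eta(p_j)\le s(1)_i$ for both spin orbitals $j$ of orbital $i$. This yields eq 6. If $s(1)_i<0.1$, then $p_j<0.021$ and the middle expression in eq 17 is below 2.17, which yields the factor 35. ∎

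**Proof of the Corollary.** For each spin, take the $N_\sigma$ most occupied orbitals as core and the rest as virtual. The CAS then consists of one determinant. For each spin, the sums of $p_j$ over the two groups are equal, and values $p_j>\frac12$ occur in at most one group. Hence $\sum_{p_j>1/2}p_j\le\sum_{p_j\le1/2}p_j$. Since $\varphi(p)/p$ is decreasing,

$$J\le2\sum_{p_j\le1/2}\varphi(p_j)\le10\sum_j\eta(n_j)\le20\,I_{\rm tot}.$$

Equation 5 completes the proof. ∎

**Proof of Theorem 2.** We first take $M=1$. All electrons have spin up, and the spin-down orbitals do not enter $H$. The model is built so that one orbital can be occupied only after $m$ excitations have occurred, which happens with a probability that is only exponentially small in $m$.

*The model.* Take a complete binary tree with $2^\ell$ leaves and $m=2^\ell-1$ internal nodes, where $\ell\ge1$. Every node $\nu$ carries an orbital $c_\nu$ with occupation $n_\nu$. Every internal node carries a second orbital $f_\nu$ with occupation $o_\nu$.

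Denote the children of $\nu$ by $\nu',\nu''$ and its parent by $\hat\nu$. Set $o_\nu=1$ for a leaf and $o_{\hat\nu}=0$ when $\nu$ is the root. Let $m_\nu$ count the internal nodes in the subtree of $\nu$, including $\nu$. Let $\xi_\nu=1$, except that $\xi_{\rm root}=\xi\in(0,1]$. Define

$$T_\nu=c_\nu^\dagger f_\nu^\dagger c_{\nu'}c_{\nu''},\qquad Q_\nu=n_\nu-o_\nu+o_{\hat\nu},$$

$$H=\sum_{\nu\ \rm internal}\Big[o_\nu+\frac{\xi_\nu^2}{m_\nu}n_{\nu'}n_{\nu''}-\xi_\nu(T_\nu+T_\nu^\dagger)\Big]+3\sum_\nu Q_\nu^2.\tag{18}$$

We use $2^\ell$ electrons and freeze $f_{\rm root}$ as a virtual orbital. Expanding the squares gives $\tau\le1+3\cdot3=10$ and $u\le1+6\cdot6=37$.

The integer-valued charges $Q_\nu$ commute with $H$. Different orbitals carry different charge vectors, so a state with definite charges has a diagonal one-particle density matrix. For every $\mu>0$, positivity of $C^\dagger C$ with $C=\sqrt\mu\,f_\nu c_\nu-\xi_\nu c_{\nu'}c_{\nu''}/\sqrt\mu$ gives

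$$\xi_\nu(T_\nu+T_\nu^\dagger)\le\mu\,n_\nu o_\nu+\frac{\xi_\nu^2}\mu\,n_{\nu'}n_{\nu''}.\tag{19}$$

*Sectors with a nonzero charge have $H\ge1$.* Fix the charges. Call $\nu$ good if $Q_\nu=0$ and bad otherwise. For an internal node $\nu$, let $S_\nu$ consist of the internal nodes in its subtree whose path up to $\nu$ contains only good nodes, with $\nu$ itself exempt. Applying eq 19 with $\mu=|S_\nu|\ge1$ gives, in this sector,

$$H\ge\sum_{\nu\ \rm internal}\big(o_\nu-|S_\nu|\,n_\nu o_\nu\big)-\sum_{\nu:\,|S_\nu|<m_\nu}n_{\nu'}n_{\nu''}+3N_{\rm bad}.$$

The right-hand side is diagonal, so we evaluate it on a determinant.

A good node $\lambda$ satisfies $n_\lambda=o_\lambda-o_{\hat\lambda}\ge0$. Thus $n_\nu o_\nu=1$ implies $o=1$ throughout $S_\nu$. The sets $S_\nu$ with $n_\nu o_\nu=1$ are disjoint. Indeed, if two of them met, the lower of the two nodes would be good and its parent would have $o=1$, which forces $n=0$ at that node. The first sum is therefore nonnegative.

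Each node in the second sum has a bad proper descendant with only good nodes strictly between them. For a fixed bad node, the candidates are its successive ancestors $\nu_1,\dots,\nu_l$, where $\nu_1,\dots,\nu_{l-1}$ are good. A candidate $\nu_r$ with $r\ge2$ contributes only if $n_{\nu_{r-1}}=1$. Since $\sum_{r=2}^ln_{\nu_{r-1}}=o_{\nu_1}-o_{\nu_l}\le1$, at most two candidates contribute. The second sum is thus at most $2N_{\rm bad}$, and $H\ge N_{\rm bad}\ge1$.

*The neutral sector.* If all charges vanish, there are $2^\ell$ electrons. The determinants are labeled by the sets $D$ of internal nodes with $o_\nu=1$. The allowed sets are those that contain all internal descendants of their elements.

We fix phases by $|D\rangle=\prod_{\nu\in D}T_\nu|\emptyset\rangle$, with children acting before parents. This is unambiguous because the $T_\nu$ of incomparable nodes commute. Each $D$ is the disjoint union of the subtrees below its maximal nodes, so $\sum o_\nu=\sum m_\nu n_\nu o_\nu$, with both sums over internal nodes.

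Consequently $H$ is a sum of squares in this sector, as in Rokhsar–Kivelson models [19]. Define the normalized amplitudes

$$\Psi(D)=Z^{-1/2}\prod_{\nu\in D}\frac{\xi_\nu}{m_\nu},$$

which have the form of the hook-length product for trees [20]. For any state $\chi(D)=r(D)\Psi(D)$,

$$\langle\chi|H|\chi\rangle=\sum_{D,\nu}m_\nu\,\Psi(D\cup\nu)^2\,|r(D\cup\nu)-r(D)|^2,\tag{20}$$

where the sum runs over the allowed additions of one node. Hence $\Psi$ is the unique ground state and $E_0=0$. Only the full set $D_*$ contains the root, so the frozen orbital has occupation $p=\Psi(D_*)^2$.

A CAS state has $r(D_*)=0$. We bound its energy by the path method for Markov chains [21]. Join any $D\neq D_*$ to $D_*$ by adding at most $m$ nodes. The last step has weight $mp$ in eq 20. Since $\Psi$ does not increase along the path, every earlier step has weight at least $\Psi(D_*\setminus{\rm root})^2\ge m^2p$. By Cauchy–Schwarz,

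$$|r(D)|^2\le\Big(\frac1{mp}+\frac{m-1}{m^2p}\Big)\langle\chi|H|\chi\rangle\le\frac2{mp}\langle\chi|H|\chi\rangle .$$

Averaging with the weights $\Psi(D)^2$ gives $\langle\chi|H|\chi\rangle\ge\frac12mp\,\|\chi\|^2$. Since $p\le m^{-2}$, we have $\frac12mp\le1$. The bound therefore holds in every charge sector when $f_{\rm root}$ is empty.

*Choice of parameters.* Let $p^{(\ell)}$ be the value of $p$ at $\xi=1$. As $\xi$ varies, $p$ takes every value in $(0,p^{(\ell)}]$. We have $p^{(1)}=\frac12$ and $p^{(\ell)}\to0$. Moreover $Z\le2^m$ and

$$\sum_{\nu\ \rm internal}\log_2m_\nu\le\sum_{r\ge2}r\,2^{\ell-r}=\tfrac32(m+1),$$

so $p^{(\ell)}\ge2^{-4m-3}$.

For a prescribed $p$, choose the largest $\ell$ with $p^{(\ell)}\ge p$ and adjust $\xi$. Then $p>p^{(\ell+1)}\ge2^{-8m-7}$, and hence $\eta(p)\le p(1-\ln p)\le12mp$. This gives $\Delta E\ge\frac12mp\ge\eta(p)/24$.

For general $M$, take $M$ uncoupled trees, which keeps $g\le47$. The lower bounds hold for any number of electrons on each tree, so they add. ∎

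**Proof of Theorem 3.** Let $p_j$ be the probabilities in the approximate state, and set

$$\epsilon=\min\Big(1,\frac{\delta}{gM}\Big),\quad r_j=\max(p_j,\epsilon),\quad L_j=5-\ln r_j,\quad L=5-\ln\epsilon,\quad\lambda=\frac g{\kappa L}.$$

Consider $H'=H+\lambda\sum_{j\in X}L_jb_j^\dagger b_j$. The added term vanishes on the CAS, so $E_{\rm CAS}$ is unchanged. Its one-body matrix has absolute row sums at most $\lambda L\kappa=g$ in the reference basis, so $H'$ has coupling strength at most $2g$.

Let $E'$ be the ground-state energy of $H'$, and let $q_j$ be the probabilities in a ground state of $H'$. The variational principle for $H$ and for $H'$ gives

$$E_0+\lambda\sum_jL_jq_j\le E'\le E_0+\delta+\lambda\sum_jL_jp_j .$$

The tangent to the concave function $\varphi$ at $r_j$ gives $\varphi(q_j)\le r_j+L_jq_j$. We also have $r_j+L_jp_j\le\epsilon+\varphi(p_j)$ and $L_jp_j\le\varphi(p_j)$. Therefore

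$$\sum_j\varphi(q_j)\le J+M\epsilon+\frac\delta\lambda,\qquad E'\le E_0+\delta+\lambda J .$$

Theorem 1 applied to $H'$ now yields

$$\Delta E\le(16g+\lambda)J+\delta+16gM\epsilon+16\kappa L\delta .$$

Since $\lambda\le g$, $gM\epsilon\le\delta$ and $\kappa L\ge5$, eq 9 follows. ∎

## References

1. Löwdin, P.-O. *Adv. Chem. Phys.* **1959**, *2*, 207.
2. Lee, T. J.; Taylor, P. R. *Int. J. Quantum Chem. Symp.* **1989**, *23*, 199.
3. Ramos-Cordoba, E.; Salvador, P.; Matito, E. *Phys. Chem. Chem. Phys.* **2016**, *18*, 24015.
4. Ylla, M.; Xu, X.; Ramos-Cordoba, E.; Matito, E. arXiv:2611.40940.
5. Rissler, J.; Noack, R. M.; White, S. R. *Chem. Phys.* **2006**, *323*, 519.
6. Legeza, Ö.; Sólyom, J. *Phys. Rev. B* **2003**, *68*, 195116.
7. Boguslawski, K.; Tecmer, P.; Legeza, Ö.; Reiher, M. *J. Phys. Chem. Lett.* **2012**, *3*, 3129; arXiv:1208.6586.
8. Stein, C. J.; Reiher, M. *J. Chem. Theory Comput.* **2016**, *12*, 1760.
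9. Collins, D. M. *Z. Naturforsch. A* **1993**, *48*, 68.
10. Wang, J.; Baerends, E. J. *Phys. Rev. Lett.* **2022**, *128*, 013001.
11. Graf, P. G.; Matz, F.; Penz, M.; Schilling, C. arXiv:2610.22134.
12. Benavides-Riveros, C. L.; Lathiotakis, N. N.; Schilling, C.; Marques, M. A. L. *Phys. Rev. A* **2017**, *95*, 032507.
13. (a) Bach, V. *Commun. Math. Phys.* **1992**, *147*, 527. (b) Osterloh, A.; Schützhold, R. arXiv:1406.0311.
14. (a) Brandão, F. G. S. L.; Harrow, A. W. arXiv:1310.0017. (b) Krumnow, C.; Zimborás, Z.; Eisert, J. arXiv:2410.08322. (c) Negari, A.-R.; Salek, F.; Zimborás, Z.; Harrow, A.; Hayden, P.; Eisert, J. arXiv:2610.01860.
15. Ding, L.; Knecht, S.; Schilling, C. *J. Phys. Chem. Lett.* **2023**, *14*, 11022; arXiv:2309.01676, Theorem 1 and Appendix A.
16. Aliverti-Piuri, D.; Chatterjee, K.; Ding, L.; Liao, K.; Liebert, J.; Schilling, C. arXiv:2403.08045.
17. Morrell, M. M.; Parr, R. G.; Levy, M. *J. Chem. Phys.* **1975**, *62*, 549.
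18. Arad, I.; Kuwahara, T.; Landau, Z. *J. Stat. Mech.* **2016**, 033301.
19. Rokhsar, D. S.; Kivelson, S. A. *Phys. Rev. Lett.* **1988**, *61*, 2376.
20. Knuth, D. E. *The Art of Computer Programming*, Vol. 3; Addison-Wesley, 1973; Section 5.1.4.
21. Diaconis, P.; Stroock, D. *Ann. Appl. Probab.* **1991**, *1*, 36.
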